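\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{obs}[thm]{Observation}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\Spc}{\mathcal S}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lie}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\SEQ}{\mathbf{Seq}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
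\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Jet}{Jet}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Triv}{Triv}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\ev}{ev}

\title{Genuine equivariant functor calculus:\\ jets, norms, and the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group. A functor between $G$-categories has a derivative for each finite $H$-set, $H\leq G$, obtained by stabilising an indexed cross effect with respect to representation spheres. We prove that these derivatives satisfy a homotopy coherent chain rule, whose composition product involves the Hill--Hopkins--Ravenel norms. In particular, the derivatives of the identity of a pointed compactly generated $G$-category form a genuine equivariant operad. For pointed $G$-spaces we obtain a genuine version of the spectral Lie operad, and we identify its terms with the duals of the equivariant partition complexes. The proof uses a theory of jets built on the parametrised excision of Hilman and Linskens.
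\end{abstract}

\tableofcontents

\section{Introduction}

Much of the power of Goodwillie's calculus \cite{Goo} comes from the algebraic structure carried by derivatives. The derivatives of the identity of pointed spaces form the spectral Lie operad \cite{Chi}, the derivatives of other functors are modules over it, and composition of functors corresponds to the relative composition product. This \emph{chain rule} was proved for spaces and spectra by Arone and Ching \cite{AC}, extending the first order result of Klein and Rognes \cite{KR}, and for all differentiable $\infty$-categories by Blans and Blom \cite{BB1}.

Now let $G$ be a finite group. These theorems apply to the $\infty$-category of pointed $G$-spaces, but its stabilisation consists of naive $G$-spectra, and neither transfers nor the norms of \cite{HHR} appear in the answer. Ordinary calculus does not even assign the expected degree to a norm: the geometric fixed points of $N_e^GX$ are an exact functor of $X$. A calculus adapted to genuine $G$-spectra was initiated by Blumberg \cite{Blu} and Dotto--Moi \cite{DM}, and developed by Dotto \cite{Dot}. With the polynomial behaviour of norms in view, Hilman and Linskens \cite{HL} then set up excision in parametrised category theory. They construct excisive approximations and use them to deduce the Wirthm\"uller isomorphism from the invertibility of spheres. To our knowledge, the following question has remained open.

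\begin{question}
Do genuine equivariant derivatives carry operad and module structures, and do they satisfy a chain rule?
\end{question}

We show that they do.

\paragraph{Derivatives and the chain rule}
We work with pointed compactly generated $G$-categories, such as pointed $G$-spaces, retractive $G$-spaces over a base, or modules over a genuine ring spectrum. We write $\Sp\,\C$ for the genuine stabilisation of $\C$, $\rho$ for the regular representation, and $\rho I=\rho\otimes\mathbb R^I$.

\begin{defn}\label{def:intro}
Let $F\colon\C\to\D$ be a reduced finitary $G$-functor, $H\leq G$, and $I$ a nonempty finite $H$-set. For an $I$-indexed family $X$ in $\C$, let $\cro_IF(X)$ be the total fibre of the $H$-equivariant cube $J\mapsto F(\bigvee_{j\in J}X_j)$, $J\subseteq I$. The \emph{$I$-th derivative} of $F$ is the multilinear $H$-functor $\partial_IF\colon(\Sp\,\C)^I\to\Sp\,\D$ determined by
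\[\Omega^\infty\partial_IF(\Sigma^\infty X)\simeq\colim_k\Omega^{k\rho I}\cro_IF(\Sigma^{k\rho}X).\]
\end{defn}

For trivial $G$ this is Goodwillie's definition, and for $I$ a point it is a spherical excisive approximation in the sense of \cite{HL}. As $H$ and $I$ vary, the $\partial_IF$ form a \emph{$G$-symmetric sequence} $\partial F$. Such sequences have a composition product $\circ$. When all the stabilisations are genuine $G$-spectra, a $G$-symmetric sequence $A$ has a genuine $H$-spectrum $A_I$ as its $I$-th term, and
\begin{equation}\label{eq:intro}
(A\circ B)_I\simeq\bigoplus_{\lambda}A_\lambda\otimes\bigotimes_{b\in\lambda}B_b.
\end{equation}
The sum is indexed by the $H$-set of partitions of $I$. The stabiliser of a partition $\lambda$ permutes its blocks, and the tensor product over these blocks is a norm.

\begin{alphThm}[Chain rule, cf.\ Theorem \ref{thm:chain}]\label{A}
Let $F'\colon\B\to\C$ and $F\colon\C\to\D$ be reduced finitary $G$-functors between pointed compactly generated $G$-categories. Then $\partial\id_\C$ is an algebra for the composition product, $\partial F$ is a $(\partial\id_\D,\partial\id_\C)$-bimodule, and there is a natural equivalence of bimodules
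\[\partial F\circ_{\partial\id_\C}\partial F'\simeq\partial(FF').\]
These equivalences are coherent: they come from a functor of $(\infty,2)$-categories.
\end{alphThm}

If $\C$ is $G$-stable, then $\partial\id_\C$ is the unit and $\partial(FF')\simeq\partial F\circ\partial F'$. For instance, for endofunctors of $C_2$-spectra and $I$ the free orbit,
\[\partial_{C_2}(FF')\simeq(\partial_{\mathrm{pt}}F\otimes\partial_{C_2}F')\oplus(\partial_{C_2}F\otimes N_e^{C_2}\partial_{\mathrm{pt}}F').\]
Norms thus arise from composition of functors alone, with no multiplicative structure on $F$ or $F'$.

\paragraph{Norms and the Lie operad}
An ingredient of the proof is a rule for differentiating norms. Its nonequivariant form is due to Hahn and Yuan \cite{HY}, and has been refined by Blans and Blom \cite{BB2}. We put $\partial_\varnothing F=F(*)$.

\begin{alphThm}[Product rule, cf.\ Theorem \ref{thm:product}]\label{B}
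On finitary $G$-functors from $\C$ to genuine $G$-spectra, $\partial$ is $G$-symmetric monoidal for the pointwise norms and Day convolution. In particular, for every finite $H$-set $J$,
\[\partial_I\Big(\bigotimes_{j\in J}F_j\Big)\simeq\bigoplus_{f\colon I\to J}\bigotimes_{j\in J}\partial_{f^{-1}(j)}F_j.\]
\end{alphThm}

We also compute the main example. Let $\mathrm{Par}_I$ be the nerve of the poset of partitions of $I$, modulo the chains which miss one of the two extreme partitions. It is a finite pointed $H$-complex.

\begin{alphThm}[cf.\ Theorem \ref{thm:lie}]\label{C}
The operad $\Lie$ formed by the derivatives of the identity of pointed $G$-spaces has as its $I$-th term the dual of $\mathrm{Par}_I$ in genuine $H$-spectra. Its bar construction has the sphere spectrum as its $I$-th term for every nonempty $I$.
\end{alphThm}

The nonequivariant calculation is due to Johnson \cite{Joh} and Arone--Mahowald \cite{AM}. Dotto \cite{Dot} found the same equivariant duals in the layers of his tower for the identity; what is new here is their operad structure.

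\paragraph{Jets}
The main difficulty in a chain rule is coherence. Equivariantly, there is the further difficulty that the variables in an orbit cannot be treated one at a time. We handle both by means of \emph{jets}, which are compatible families of multiexcisive functors $\C^I\to\D$. Functors out of $\D$ act on jets because multiexcisive approximation is left exact. By the product rule, a jet also determines a normed functor from $\Fun(\D^\omega,\Sp)$ to $G$-symmetric sequences, and the composition product acts on such normed functors by a universal property. The heart of the paper is Theorem \ref{thm:embedding}: jets embed fully faithfully among these normed functors, with image closed under the second action. The two actions then commute, and the chain rule follows from a bar resolution.

Several ingredients have nonequivariant sources. Multiexcisive functors appear as iterated tangent bundles in \cite{BBC}, and the use of topos theory follows \cite{ABFJ}. We define the composition product through free symmetric monoidal categories, as in \cite{Bra,BB1}. Resolving by $\Omega^\infty\Sigma^\infty$ is the strategy of \cite{AC}, and Proposition \ref{prop:stable} is inspired by the arguments with suspensions of free algebras in \cite{Heu}.

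We do not construct a Taylor tower or discuss convergence, and neither is needed. For trivial $G$ we obtain another proof of a chain rule as in \cite{BB1} for compactly generated categories; we have not compared the two operad structures.

\paragraph*{Structural overview}
In \S\ref{sec:exc} we extend spherical excision to indexed families of variables. In \S\ref{sec:jets} we introduce symmetric sequences and jets, and prove Theorem \ref{B}. In \S\ref{sec:descent} we show that jets satisfy descent along $\Sigma^\infty$. Theorems \ref{A} and \ref{C} are proved in \S\ref{sec:chain} and \S\ref{sec:lie}.

\subsection{Prerequisites, notations, and conventions}

We use parametrised category theory over the orbit category of $G$ \cite{Sha,Hil}, omitting the prefix $\infty$ and the customary underlines. Thus $\Spc$, $\Spc_*$ and $\Sp$ are the $G$-categories of spaces, pointed spaces and genuine spectra, and functors, (co)limits and mapping spaces are parametrised. As in \cite{HL}, an object lives over an unspecified subgroup $H$, and constructions involving it take place in $H$-categories. In particular, a \emph{finite set} is a finite $H$-set, and its elements, subsets and partitions live over their stabilisers. The symbols $\bigvee_{i\in I}$, $\prod_{i\in I}$ and $\bigotimes_{i\in I}$ denote indexed coproducts, indexed products and norms. For example, $\bigoplus_{J\subseteq I}Y_J$ has one induced summand for each orbit of subsets of $I$. All our arguments remain valid after restriction to a subgroup.

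\emph{Finite limits} are those built from fibrewise finite limits and indexed products. They include limits over finite $H$-posets, by the skeletal filtration of the Bousfield--Kan formula \cite{DM}. A cocomplete $G$-category $\C$ is \emph{compactly generated} if its fibres are, and restrictions preserve compact objects. It is then the category of finite limit preserving functors $(\C^\omega)^{\mathrm{op}}\to\Spc$, and in it finite limits commute with filtered colimits. A functor is \emph{finitary} if it preserves filtered colimits, in which case we identify it with its restriction to compact objects. It is \emph{reduced} if it preserves the final object.

For pointed $\C$, the stabilisation $\Sp\,\C$ is the limit of the tower of functors $\Omega^\rho$. Its compact objects form the idempotent completion of the colimit of $\C^\omega$ along $\Sigma^\rho$. We call $\C$ \emph{stable} if $\Sigma^\rho$ is invertible, as it is on $\Sp\,\C$. Indexed sums and products then agree \cite[Thm.~B]{HL}. We write $\C^\vee$ for the category of colimit preserving functors $\C\to\Sp$, or equivalently $\Sp\,\C\to\Sp$. It is the dual $\mathrm{Ind}(((\Sp\,\C)^\omega)^{\mathrm{op}})$ of $\Sp\,\C$.

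We say \emph{normed} for $G$-symmetric monoidal. A \emph{2-ring} is a stable presentable $G$-category with a distributive normed structure. \emph{Ring maps} are colimit preserving normed functors, and $\Fun^\otimes$ denotes the category of ring maps. We use the following facts.
\begin{enumerate}
\item[(N1)] If $\mathcal I$ is a small normed category, then $\Fun(\mathcal I^{\mathrm{op}},\Sp)$ is a 2-ring under Day convolution, and ring maps out of it are the same as normed functors out of $\mathcal I$. For any small $\mathcal I$, the pointwise norms also make $\Fun(\mathcal I,\Sp)$ a 2-ring. See \cite[\S\S3, 6]{NS}, as completed by \cite[Thms.~A, D]{HJS}.
\item[(N2)] A localisation at a class of maps closed under norms is a normed functor, and is universal among normed functors inverting that class \cite[\S2.9]{NS}. Limits of lax normed functors are computed pointwise \cite[\S5.1]{NS}.
\item[(N3)] In a distributive normed category, such as a 2-ring or the $G$-category of small categories, the free normed algebra on $A$ is $\Sym A=\colim_JA^{\otimes J}$, the colimit over the $G$-groupoid of finite sets \cite[Thm.~3.20]{LLP}.
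\item[(N4)] If the norms of $\mathcal I$ are its indexed coproducts, then normed functors $\mathcal I\to\R$ are the same as finite indexed coproduct preserving functors from $\mathcal I$ to the category $\CAlg(\R)$ of normed algebras. This follows from \cite[Thms.~A--C, Cor.~D]{Ste}.
\end{enumerate}

\begin{obs}\label{obs:null}
If $J\to I$ is a surjection of finite $H$-sets which is not injective, then every stable $H$-map $S^{\rho I}\to S^{\rho J}$ is null. Indeed, the complement of $\rho I$ in $\rho J$ is a positive multiple of $\rho$, so its sphere is the suspension of a connective spectrum.
\end{obs}

\section{Multivariable excision}\label{sec:exc}

We construct multiexcisive approximations in \S\ref{sub:approx} and study multilinear functors in \S\ref{sub:cross}. Throughout, $I$ is a finite set, $\C$ is pointed and compactly generated, and functors are finitary. The targets $\D$ and $\E$ are compactly generated and pointed, except that $\Spc$ is also allowed in \S\ref{sub:approx}.

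\subsection{Multiexcisive approximation}\label{sub:approx}

\begin{cons}\label{cons:P}
Let $L$ be the $G$-poset of subsets of $G_+=G\sqcup\{+\}$, and $\mathring L$ the subposet of nonempty subsets. Let $c\colon L\to\Spc_*$ be the cocartesian cube with $c(\varnothing)=S^0$ and $c(U)=*$ for $\varnothing\neq U\neq G_+$. Thus $c(G_+)=S^\rho$; see \cite[\S3.2]{HL}. For $U\in L^I$ and $X\in\C^I$, put $c(U)\wedge X=(c(U_i)\wedge X_i)_{i\in I}$. For $M\colon\C^I\to\D$ define
\[TM(X)=\lim_{U\in(\mathring L)^I}M(c(U)\wedge X),\qquad PM=\colim\big(M\xrightarrow{\theta_M}TM\xrightarrow{\theta_{TM}}T^2M\to\cdots\big),\]
where $\theta$ comes from the initial object of $L^I$. We call $M$ \emph{multiexcisive} if $\theta_M$ is an equivalence, and write $\Exc(\C^I,\D)$ for the category of such functors.

For $J\subseteq I$, these constructions commute with restriction along the projection $\C^I\to\C^J$ and along the extension by zero $\C^J\to\C^I$. This is because $(\mathring L)^{I\setminus J}$ has a final object, and so is contractible.
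\end{cons}

The next proof adapts the Goodwillie--Rezk argument \cite{Rez} in the form given in \cite[\S2.3]{HL}.

\begin{prop}\label{prop:P}
The functor $P$ preserves finite limits and is left adjoint to the inclusion of $\Exc(\C^I,\D)$.
\end{prop}
\begin{proof}
By its formula, $P$ preserves finite limits and filtered colimits. There is a natural map $c(U\cup V)\to c(V)\wedge c(U)$ on $L\times L$ which is the identity for $V=\varnothing$. Indeed, $c(U\cup-)$ is left Kan extended from $L\setminus\{G_+\}$ by \cite[\S2.1]{HL}, and on this subposet $c(-)\wedge c(U)$ is right Kan extended from $\varnothing$. Hence $\theta$ factors, naturally in $U\in L^I$, as
\[M(c(U)\wedge X)\longrightarrow Z(U)\coloneqq\lim_{V\in(\mathring L)^I}M(c(U\cup V)\wedge X)\longrightarrow TM(c(U)\wedge X).\]
For fixed $V$, the map $-\cup V\colon(\mathring L)^I\to(L^I)_{V/}$ is a left adjoint, so restriction along it does not change limits. It follows that $Z(\varnothing)\simeq\lim_{(\mathring L)^I}Z$. Applying this to each $T^kM$ writes $PM(c(-)\wedge X)$ as a sequential colimit of diagrams with this property. So $PM$ is multiexcisive.

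By the symmetry of the smash product, $P$ commutes with precomposition by $c(U)\wedge-$, naturally in $U$. Since it preserves finite limits, $P\theta_M$ is identified with the equivalence $\theta_{PM}$. Thus both natural maps $PM\to PPM$ are equivalences, and \cite[Prop.~5.2.7.4]{HTT} applies.
\end{proof}

\begin{lem}[Postcomposition]\label{lem:post}
Postcomposition with any finitary $F\colon\D\to\E$ preserves $P$-equivalences.
\end{lem}
\begin{proof}
For compact $K$, the functor $\Map(K,-)$ preserves limits and filtered colimits, so it commutes with $P$. These functors are jointly conservative, so we may assume that $\E=\Spc$. The class of $F\colon\D\to\Spc$ for which the lemma holds contains the $\Map(K,-)$. It is closed under colimits because $P$ is a left adjoint. Hence it contains all finitary functors.
\end{proof}

For multiexcisive $M$ we write $F_*M=P(FM)$. By the lemma and the universal property of localisation, this makes $\Exc(\C^I,-)$ a 2-functor with respect to finitary functors.

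\begin{lem}[Reduced functors are connected]\label{lem:conn}
The following hold for reduced objects of $\Exc(\C^I,\D)$.
\begin{enumerate}
\item[(1)] Geometric realisations commute with finite limits.
\item[(2)] A map of fibre sequences which is an equivalence on bases and on fibres is an equivalence.
\item[(3)] For reduced finitary $F\colon\D\to\E$, the functor $F_*$ preserves geometric realisations.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that $\D=\Spc$. A reduced functor $M$ is canonically pointed. Let $N=\pi_0M$, formed on all fixed point spaces. Every $U\in(\mathring L)^I$ receives a map from some $U'$ with $c(U')\wedge X=*$: replace each coordinate equal to $G_+$ by $\{+\}$. Since $N(*)=*$, a compatible family of elements of the $N(c(U)\wedge X)$ consists of base points. So $TN=*$, and hence $PN=*$. By left exactness, the inclusion $M^\circ\to M$ of the base point components is a $P$-equivalence.

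Realisations of spaces commute with finite products, and with pullbacks over levelwise connected bases \cite[Thm.~B.4]{BF}. Applying this to the fixed points of the functors $M^\circ$, and then applying $P$, proves (1). Moreover, the fibres of $\Exc(\C^I,\Spc)$ are topoi by Proposition \ref{prop:P}, and we have shown that $*\to M$ is an effective epimorphism there. Pulling back along it is therefore conservative, which is (2).

For general $\D$, the reduced objects of $\Exc(\C^I,\D)$ are the finite limit preserving functors from $(\D^\omega)^{\mathrm{op}}$ to reduced objects of $\Exc(\C^I,\Spc)$. By the first case, these are closed under pointwise realisations. So the functors $\Map(K,-)$ preserve realisations, and (1) and (2) follow. They also reduce (3) to $\E=\Spc$, where $F$ is a colimit of functors $\Map(K,-)$.
\end{proof}

\subsection{Cross effects and multilinear functors}\label{sub:cross}

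\begin{cons}[Cross effects]
For $J\subseteq I$, let $M|_J\colon\C^I\to\D$ be obtained from $M$ by setting the variables outside $J$ equal to $*$. The operation $(-)|_J$ is adjoint to itself, since $\C$ is pointed. We call $M$ \emph{multireduced} if $M|_J\simeq*$ for all $J\neq I$. The collapse maps give a cube $J\mapsto M|_J$, whose total fibre is
\[\cro M=\fib\big(M\to\lim_{J\subsetneq I}M|_J\big).\]
This is multireduced, since a cube which is constant in a nonempty set of directions is cartesian \cite[\S2.1]{HL}. For $J\neq I$, all maps between a multireduced functor and $M|_J$ vanish by self-adjointness. Hence $\cro$ is right adjoint to the inclusion of the multireduced functors. It commutes with $P$.
\end{cons}

If $M$ is multireduced, the diagram defining $TM(X)$ is trivial away from its final object. The nerve of $\mathring L$ modulo that of $\mathring L\setminus\{G_+\}$ is $S^\rho$, and so
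\begin{equation}\label{eq:T}
TM\simeq\Omega^{\rho I}M\Sigma^\rho.
\end{equation}
We write $\Lin(\C^I,\D)$ for the category of \emph{multilinear} functors, meaning those which are multireduced and multiexcisive.

\begin{lem}[Delooping]\label{lem:deloop}
For nonempty $I$, composition with $\Omega^\infty$ and with $\Sigma^\infty$ gives equivalences
\[\Lin(\C^I,\Sp\,\D)\xrightarrow{\ \simeq\ }\Lin(\C^I,\D)\xleftarrow{\ \simeq\ }\Lin((\Sp\,\C)^I,\D).\]
For multireduced $M$, the unit $PM\to\Omega^\infty P\Sigma^\infty M$ is an equivalence.
\end{lem}
\begin{proof}
On $\Lin(\C^I,\D)$, precomposition with $\Sigma^\rho$ and postcomposition with $\Omega^{\rho I}$ commute, and by \eqref{eq:T} their composite is the identity. So both are invertible. As $\rho$ is a summand of $\rho I$, so is $\Omega^\rho$. The two outer categories are the limits of the towers formed by $\Omega^\rho$ and by precomposition with $\Sigma^\rho$, which proves the first claim. The left adjoint of the first equivalence is $P\Sigma^\infty$. Together with Lemma \ref{lem:post}, this gives the second claim.
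\end{proof}

For $K\in\C^\omega$ we write
\[h_K=\Sigma^\infty_+\Map(K,-)\simeq\mathbb S\oplus\bar h_K,\qquad\ell_K=\mathrm{map}(\Sigma^\infty K,\Sigma^\infty-)\in\C^\vee.\]
We use $\boxtimes$ for the norm of functors in disjoint sets of variables.

\begin{lem}[External products]\label{lem:ext}
\begin{enumerate}
\item[(1)] Given $f\colon I\to J$ and multilinear functors $M_j\colon\C^{f^{-1}(j)}\to\Sp$, the functor $\boxtimes_{j\in J}M_j$ is multilinear.
\item[(2)] The category $\Lin(\C^I,\Sp)$ is closed under limits and colimits in $\Fun((\C^\omega)^I,\Sp)$. The left adjoint $\lin$ of the inclusion sends $\boxtimes_ih_{K_i}$ to $\boxtimes_i\ell_{K_i}$. In particular $\Lin(\C,\Sp)=\C^\vee$.
\item[(3)] If $f\colon J\to I$ is not injective and $\ell_j\in\C^\vee$, then $P$ annihilates $X\mapsto\bigotimes_{j\in J}\ell_j(X_{f(j)})$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The comparison map $\boxtimes_jTM_j\to T\boxtimes_jM_j$ is compatible with $\theta$. It is an equivalence by \eqref{eq:T}, since the norm of the invertible objects $S^{\rho f^{-1}(j)}$ is $S^{\rho I}$.

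(2) Closure follows from \eqref{eq:T}. The same formula shows that colimit preserving functors into a stable category are linear. Hence $P\id_\C\simeq\Omega^\infty\Sigma^\infty$ by Lemma \ref{lem:deloop}, and
\[\Omega^\infty P\bar h_K\simeq P\Map(K,-)\simeq\Map(K,P\id_\C)\simeq\Omega^\infty\ell_K.\]
So $P\bar h_K\simeq\ell_K$. Now $\boxtimes_ih_{K_i}\simeq\bigoplus_{J\subseteq I}\boxtimes_{i\in J}\bar h_{K_i}$. The summands with $J\neq I$ admit no nonzero maps to multireduced functors. The remaining one is multireduced, and $P$ sends it to $\boxtimes_i\ell_{K_i}$ by (1) and Lemma \ref{lem:post} applied to the norm $\Sp^I\to\Sp$. The last claim holds because the $h_K$ generate under colimits and desuspensions.

(3) We may replace $I$ by the image of $f$. The functor $N$ in question is then multireduced, and $N(c(U)\wedge X)\simeq\bigwedge_jc(U_{f(j)})\wedge N(X)$ naturally in $U$. So at each $X$, the map $\theta_N$ is given by tensoring with a stable map $S^0\to S^{\rho J-\rho I}$. This is null by Observation \ref{obs:null}. The same applies to each $T^kN$, which is a suspension of $N$.
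\end{proof}

\begin{example}\label{ex:coeff}
For $\C=\Spc_*$, the functor $E\mapsto(X\mapsto E\otimes\bigwedge_iX_i)$ is an equivalence $\Sp\simeq\Lin(\Spc_*^I,\Sp)$. It is left adjoint to evaluation at $(S^0)_{i\in I}$ with invertible unit, and its image contains the generators $\boxtimes_i\ell_{K_i}$ because compact $G$-spaces are stably dualisable.
\end{example}

\section{Symmetric sequences and jets}\label{sec:jets}

We construct the composition product in \S\ref{sub:seq}, and then introduce jets and prove the product rule in \S\ref{sub:jets}. From now on, $\B,\C,\D,\E$ are pointed and compactly generated.

\subsection{The composition product}\label{sub:seq}

Let $\C^{\mathrm{inj}}$ be the $G$-category of pairs $(I,X)$, with $I$ a finite set and $X\in(\C^\omega)^I$. A morphism $(J,Y)\to(I,X)$ is an injection $f\colon J\to I$ together with a map $Y\to f^*X$. Let $\C^{\mathrm{bij}}$ be the subcategory in which $f$ is bijective. By (N3), it is the free normed category on $\C^\omega$.

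\begin{defn}
A \emph{symmetric sequence} from $\C$ to $\D$ is a functor $A\colon\C^{\mathrm{bij}}\to\Sp\,\D$ such that each $A_I=A(I,-)$ is multilinear and $A_\varnothing=0$. These form a stable category $\Seq(\C,\D)$. We write $\R_\C$ for the version of $\Seq(\C,\Sp)$ in which $A_\varnothing$ is arbitrary.
\end{defn}

Both categories split as products according to the \emph{arity} $|I|$, and we write $A_n$, $A_{\leq n}$, and so on, for the corresponding summands. By Lemma \ref{lem:deloop}, we may also regard $A_I$ as defined on $(\Sp\,\C)^I$, or as taking values in $\D$.

\begin{prop}\label{prop:free}
The category $\R_\C$ is a 2-ring, with norms
\begin{equation}\label{eq:day}
\Big(\bigotimes_{j\in J}A^j\Big)_I\simeq\bigoplus_{f\colon I\to J}\boxtimes_{j\in J}A^j_{f^{-1}(j)}.
\end{equation}
For every 2-ring $\R$, restriction to arity one is an equivalence $\Fun^\otimes(\R_\C,\R)\simeq\Fun^L(\C^\vee,\R)$.
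\end{prop}
\begin{proof}
By (N1), $\Fun(\C^{\mathrm{bij}},\Sp)$ is a 2-ring, and ring maps out of it are the same as colimit preserving functors out of its arity one part $\Fun(\C^\omega,\Sp)$. The pointwise formula for Kan extensions gives \eqref{eq:day}. By Lemma \ref{lem:ext}, the subcategory $\R_\C$ is closed under norms and colimits. So there is a comparison map $\lin\bigotimes_jA^j\to\bigotimes_j\lin A^j$ of distributive functors.

The functor corepresented by $(J,K)$ is $\bigotimes_jh_{K_j}$, and by Lemma \ref{lem:ext}(2) its image under $\lin$ is
\[g_{J,K}\coloneqq\bigotimes_{j\in J}\ell_{K_j}.\]
Thus the comparison map is an equivalence on desuspensions of corepresentables, and hence always. So $\lin$ is a normed localisation by (N2). A ring map factors through it if and only if it inverts the maps $\bigotimes_jh_{K_j}\to g_{J,K}$. This holds if and only if it inverts the maps $h_K\to\ell_K$, that is, if its arity one part factors through $\C^\vee$.
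\end{proof}

\begin{cons}[Composition product]
By duality, sending $B$ to $\ell\mapsto\ell B$ identifies $\Seq(\C,\D)$ with $\Fun^L(\D^\vee,\Seq(\C,\Sp))$. By Proposition \ref{prop:free}, symmetric sequences $B$ defined over $G$ therefore correspond to ring maps $\phi_B\colon\R_\D\to\R_\C$ which preserve the objects vanishing in arity zero. These are closed under composition. We obtain a 2-category $\SEQ$ with objects the pointed compactly generated $G$-categories and mapping categories $\Seq(\C,\D)$. We write $\circ$ for its composition and $\one$ for its identities; thus $\one$ is $\Sigma^\infty$ placed in arity one. Explicitly,
\begin{equation}\label{eq:circ}
(A\circ B)_I(X)\simeq\bigoplus_{\lambda}A_\lambda\big((B_b(X|_b))_{b\in\lambda}\big),
\end{equation}
where $\lambda$ runs through the partitions of $I$. To see this, compose with the functors $\ell$ to reduce to spectrum valued $A$, for which $A\circ B=\phi_B(A)$. Both sides preserve colimits in $A$. For $A=g_{J,K}$, both are naturally $\bigoplus_{f\colon I\twoheadrightarrow J}\boxtimes_j\ell_{K_j}B_{f^{-1}(j)}$ by \eqref{eq:day}. This argument also shows that $\circ$ preserves geometric realisations in each variable. Example \ref{ex:coeff} turns \eqref{eq:circ} into \eqref{eq:intro}.
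\end{cons}

\subsection{Jets and the product rule}\label{sub:jets}

\begin{defn}
A \emph{prejet} from $\C$ to $\D$ is a functor $M\colon\C^{\mathrm{inj}}\to\D$ which inverts $(J,X|_J)\to(I,X)$ whenever $X$ is trivial outside $J\subseteq I$. It is a \emph{jet} if each $M_I=M(I,-)$ is multiexcisive and $M_\varnothing=*$. We write $\Jet(\C,\D)$ for the category of jets, and $\Jet^+(\C,\D)$ for the version in which $M_\varnothing$ is arbitrary.

A jet or symmetric sequence has \emph{order $\geq n$} if it is trivial for $|I|<n$. A map is an \emph{$n$-equivalence} if it is an equivalence for $|I|\leq n$.
\end{defn}

The category of prejets is the limit, over finite sets and injections, of the categories $\Fun((\C^\omega)^I,\D)$. The transition functors commute with $P$ by Construction \ref{cons:P}. So $P$ is a left exact localisation from prejets to $\Jet^+(\C,\D)$, and limits and colimits of jets are computed in each $\Exc(\C^I,\D)$ separately. By \S\ref{sub:approx}, $\Jet(\C,-)$ is a 2-functor with respect to reduced finitary functors $F$. Each $F_*$ preserves geometric realisations and $n$-equivalences.

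\begin{cons}[Derivatives]
For a jet $M$, the cross effects $\partial_IM=\cro M_I$ are multilinear, and so define $\partial M\in\Seq(\C,\D)$. The \emph{tautological jet} $u\in\Jet(\C,\C)$ is obtained by applying $P$ to $(I,X)\mapsto\bigvee_iX_i$. We put $\partial F=\partial F_*u$. By Lemma \ref{lem:post} and \eqref{eq:T}, this agrees with Definition \ref{def:intro}.
\end{cons}

\begin{prop}\label{prop:monadic}
\begin{enumerate}
\item[(1)] The functor $\partial\colon\Jet(\C,\D)\to\Seq(\C,\D)$ has a left adjoint $\Free$ and preserves geometric realisations.
\item[(2)] A map $f$ of jets is an $n$-equivalence if and only if $\partial f$ is. Hence $\partial$ is monadic.
\item[(3)] If $\D$ is stable, then $\partial$ is an equivalence and $M_I(X)\simeq\bigoplus_{J\subseteq I}\partial_JM(X|_J)$. Likewise $\Jet^+(\C,\Sp)\simeq\R_\C$.
\end{enumerate}
\end{prop}
\begin{proof}
Regard a symmetric sequence $A$ as taking values in $\D$. Its left Kan extension from $\C^{\mathrm{bij}}$ to $\C^{\mathrm{inj}}$ is
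\[(I,X)\longmapsto\bigvee_{J\subseteq I}A_J(X|_J).\]
This is a prejet because $A$ is multireduced. As $\cro$ is a right adjoint, applying $P$ gives $\Free A$. The rest of (1) is Lemma \ref{lem:conn}(1). Part (2) follows by induction on $|I|$ from Lemma \ref{lem:conn}(2), applied to the fibre sequences defining $\cro M_I$, and from the Barr--Beck theorem \cite[Thm.~4.7.3.5]{HA}.

If $\D$ is stable, the displayed sum is a product, so it is already multiexcisive. The factors with $J\neq I$ have trivial cross effect. Thus $A\to\partial\Free A$ is an equivalence, and (2) gives (3). The same argument applies to $\Jet^+(\C,\Sp)$, where fibre sequences need no connectivity hypothesis.
\end{proof}

Write $\OO(\D)=\Fun(\D^\omega,\Sp)$ for the 2-ring of finitary functors with the pointwise norms. Spectrum valued prejets form a 2-ring in the same way.

\begin{thm}[Product rule]\label{thm:product}
The functor $\partial P$ from spectrum valued prejets to $\R_\C$ refines to a ring map. Consequently, every $M\in\Jet(\C,\D)$ determines a ring map
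\[\iota(M)\colon\OO(\D)\longrightarrow\R_\C,\qquad F\longmapsto\partial F_*M.\]
\end{thm}
\begin{proof}
Norms are finitary, so they preserve $P$-equivalences by Lemma \ref{lem:post}. By (N2), $\Jet^+(\C,\Sp)$ inherits a normed structure for which $P$ is normed. Proposition \ref{prop:free} gives a ring map $\Lambda$ from $\R_\C$ to prejets with $\Lambda(\ell)_I(X)=\bigoplus_i\ell(X_i)$ for $\ell\in\C^\vee$. It suffices to identify the functor $P\Lambda$ with the equivalence $\Free=\partial^{-1}$.

Both functors preserve colimits, so it is enough to identify them on the objects $g_{J,K}$, naturally in $(J,K)$. By distributivity,
\[\Lambda(g_{J,K})_I(X)\simeq\bigoplus_{f\colon J\to I}\bigotimes_{j\in J}\ell_{K_j}(X_{f(j)}).\]
On $\C^{\mathrm{bij}}$, the summands with $f$ bijective form $g_{J,K}$. The adjoint map $\Free g_{J,K}\to\Lambda g_{J,K}$ is the inclusion of the summands with $f$ injective. It is a $P$-equivalence by Lemma \ref{lem:ext}(3). Finally, $\iota(M)$ is the composite of $\partial P$ with restriction along $M$.
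\end{proof}

Taking $M=u$ proves Theorem \ref{B}.

\section{Descent along the stabilisation}\label{sec:descent}

Our next task is to recover jets with values in $\D$ from jets with values in $\Sp\,\D$. Jets behave like simply connected spaces, with order in place of connectivity. We prove Hurewicz theorems in \S\ref{sub:hur} and use them in \S\ref{sub:res} to build skeleta and resolutions.

\subsection{Hurewicz theorems}\label{sub:hur}

Fix $\C$ and $\D$. By Proposition \ref{prop:monadic}(3), the adjunction $\Sigma^\infty_*\dashv\Omega^\infty_*$ takes the form
\[\Ch\colon\Jet(\C,\D)\rightleftarrows\Seq(\C,\D):\Triv,\qquad\Ch=\partial\Sigma^\infty_*.\]
Since $\Omega^\infty$ commutes with cross effects, $\partial\Triv\simeq\id$. The unit therefore gives a \emph{Hurewicz map} $\partial M\to\Ch M$. Write $\TT=\partial\Free$, with unit $\eta$. The composite $A\to\TT A\to\Ch\Free A$ is the unit of $\Ch\Free\dashv\partial\Triv$, so it is an equivalence. We use it to identify $\Ch\Free A$ with $A$.

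\begin{lem}[Absolute Hurewicz theorem]\label{lem:hur}
A jet $M$ has order $\geq n$ if and only if $\Ch M$ does. In that case the Hurewicz map is an $n$-equivalence.
\end{lem}
\begin{proof}
If $M$ has order $\geq n$, then $M_I$ is multilinear for $|I|\leq n$. So the Hurewicz map is an $n$-equivalence by Lemma \ref{lem:deloop}. The first claim follows by induction on $n$, using Proposition \ref{prop:monadic}(2).
\end{proof}

\begin{lem}[Orders add]\label{lem:orders}
Let $r\geq1$, and let $\Xi\colon\D\times\D^{r}\to\E$ be finitary and reduced in each of the last $r$ variables. Let $M^0,\dots,M^r$ be jets, with $M^i$ of order $\geq n_i$ for $i\geq1$. Then $\Xi_*(M^0,\dots,M^r)$ has order $\geq n_1+\dots+n_r$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:hur}, order is detected by the functors $\ell_*$ for $\ell\in\E^\vee$. So we may assume that $\E=\Sp$. Then $\Xi$ is built by colimits and desuspensions from functors $h_{K_0}\boxtimes\bar h_{K_1}\boxtimes\dots\boxtimes\bar h_{K_r}$. For these the claim follows from Theorem \ref{thm:product} and \eqref{eq:day}, since $(\bar h_{K_i})_*M^i$ has order $\geq n_i$.
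\end{proof}

\begin{prop}[Relative Hurewicz theorem]\label{prop:hur}
If $f$ is an $(n-1)$-equivalence of jets, then the Hurewicz map induces an equivalence $\cofib(\partial f)_n\to\cofib(\Ch f)_n$. Consequently, a map of jets is an $n$-equivalence if and only if its image under $\Ch$ is.
\end{prop}
\begin{proof}
For a symmetric sequence $A$, we have $\Free A\simeq\Free A_{<n}\vee\Free A_{\geq n}$. By Lemma \ref{lem:hur}, the second summand has order $\geq n$, and $\eta\colon A_{\geq n}\to\TT A_{\geq n}$ is an $n$-equivalence. The fibre of the map from the wedge to the product has order $\geq n+1$, by Lemma \ref{lem:orders} applied to $(X,Y)\mapsto\fib(X\vee Y\to X\times Y)$. Hence there is a natural equivalence
\[(\TT A)_{\leq n}\simeq(\TT A_{<n})_{\leq n}\oplus A_n,\]
in which $A_n$ is included by $\eta$. So if $g$ is an $(n-1)$-equivalence of symmetric sequences, then so is $\TT g$, and $\eta$ induces an equivalence $\cofib(g)_n\to\cofib(\TT g)_n$.

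By monadicity, $M\simeq|\Free\TT^\bullet\partial M|$. Thus $\Ch M\simeq|\TT^\bullet\partial M|$, and the map from the zero simplices is the Hurewicz map. By the previous paragraph, in the simplicial object $\cofib(\TT^\bullet\partial f)_n$ the degeneracy from degree zero to any other degree is an equivalence. This object is therefore constant, which proves the first claim. The second follows by induction on $n$.
\end{proof}

\subsection{Skeleta and resolutions}\label{sub:res}

From here on we regard $\Jet(\C,\D)$ and $\Seq(\C,\D)$ as ordinary categories by passing to their fibres over $G$.

\begin{cons}[Skeleta]
We construct natural $k$-equivalences $M^{(k)}\to M$ such that $\Ch M^{(k)}$ vanishes in arities $>k$. Start with $M^{(0)}=*$. Given $M^{(k-1)}$, Proposition \ref{prop:hur} identifies the arity $k$ part of $\partial\fib(M^{(k-1)}\to M)$ with $\Omega(\Ch M)_k$. By adjunction we get a map from $\Free\Omega(\Ch M)_k$ to this fibre, and hence a map
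\[M^{(k)}\coloneqq\cofib\big(\Free\Omega(\Ch M)_k\to M^{(k-1)}\big)\longrightarrow M.\]
It identifies $\Ch M^{(k)}$ with $(\Ch M)_{\leq k}$, so it is a $k$-equivalence by Proposition \ref{prop:hur}.
\end{cons}

Call a functor from $\Jet(\C,\D)$ to a stable category \emph{$k$-homological} if it lies in the thick subcategory generated by the functors which factor through $M\mapsto(\Ch M)_{\leq k}$.

\begin{lem}\label{lem:homological}
For every reduced finitary $F\colon\D\to\E$ and all $n$ and $k$, the functor $M\mapsto(\partial F_*M^{(k)})_n$ is $k$-homological.
\end{lem}
\begin{proof}
Write $\Psi=(\partial F_*-)_n$. We show by induction on $m\leq k$ that $M\mapsto\Psi(M^{(m)}\vee N)$ is $k$-homological whenever the jet $N$ is a functor of $(\Ch M)_{\leq k}$. This is clear for $m=0$.

For $m>0$, put $W=\Free\Omega(\Ch M)_m$ and $Y=M^{(m-1)}\vee N$. The bar construction for a cofibre gives
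\[\Psi(M^{(m)}\vee N)\simeq|\Psi(Y\vee W^{\vee\bullet})|.\]
The cofibre of the $r$-th latching map is the total cofibre of the $r$-cube given by the inclusions of subwedges of $W^{\vee r}$. This cube is split by the collapse maps, so its total cofibre is the total fibre of the cube of collapses. The latter is $(\partial\Xi_*(Y,W,\dots,W))_n$, where $\Xi(X_0,-)$ is the $r$-th cross effect of $F(X_0\vee-)$. By Lemma \ref{lem:orders} it vanishes for $r>n$.

The realisation therefore agrees with its $n$-skeleton, which is a finite colimit of the functors $\Psi(Y\vee W^{\vee r})$. These are $k$-homological by induction.
\end{proof}

\begin{prop}[Descent]\label{prop:descent}
Let $M^\bullet$ be a cosimplicial jet such that $\Ch M^\bullet$ is split. For every reduced finitary $F\colon\D\to\E$ and every $n$, the functor $(\partial F_*-)_n$ preserves the totalisation of $M^\bullet$, and so does its composite with any exact functor. In particular, for every jet $M$ the \emph{canonical resolution} $M\to(\Triv\Ch)^{\bullet+1}M$ is a limit diagram with this property.
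\end{prop}
\begin{proof}
Let $M=\mathrm{Tot}\,M^\bullet$. Suppose that $\Ch$ preserves this limit in arities $\leq k$. Then $(\Ch M)_{\leq k}\to(\Ch M^\bullet)_{\leq k}$ is split, so every $k$-homological functor preserves the limit. By Proposition \ref{prop:hur} applied to $M^{(k)}\to M$, the fibre of the Hurewicz map in arity $k+1$ is naturally $(\partial M^{(k)})_{k+1}$. This functor is $k$-homological by Lemma \ref{lem:homological}. Since $\partial$ preserves limits, $\Ch$ preserves the limit in arity $k+1$ as well. By induction it does so in all arities.

Now $(\partial F_*M)_n\simeq(\partial F_*M^{(n)})_n$ is $n$-homological, and so is its composite with an exact functor. This proves the first claim. The canonical resolution is split after applying $\Ch$, and $\Ch$ is conservative by Proposition \ref{prop:hur}, which gives the last claim.
\end{proof}

\section{The chain rule}\label{sec:chain}

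In \S\ref{sub:points} we construct the action of symmetric sequences on jets, and in \S\ref{sub:chain} we deduce Theorem \ref{A}.

\subsection{Jets as points}\label{sub:points}

\begin{cons}[Points]
Let $\Pt(\C,\D)=\Fun^\otimes(\OO(\D),\R_\C)$. This is a 2-functor of two variables. A reduced finitary $F\colon\D\to\E$ acts through restriction $\OO(\E)\to\OO(\D)$, and we again write $F_*$ for this action. A symmetric sequence $B\in\Seq(\B,\C)$ acts by $x\mapsto x\cdot B=\phi_Bx$.

Theorem \ref{thm:product} gives a functor $\iota\colon\Jet(\C,\D)\to\Pt(\C,\D)$. The same formula defines a functor on prejets, which is 2-natural in $\D$ by construction and inverts $P$-equivalences by Lemma \ref{lem:post}. So $\iota$ is 2-natural in $\D$.

The inclusion $\D^\vee\subseteq\OO(\D)$ extends to a ring map $\R_\D\to\OO(\D)$. Restriction along it gives a functor $\ev\colon\Pt(\C,\D)\to\Fun^\otimes(\R_\D,\R_\C)$, which is 2-natural in $\C\in\SEQ$.
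\end{cons}

Every object of $\OO(\D)$ is the sum of a constant and a reduced functor, so Lemma \ref{lem:conn}(3) and Proposition \ref{prop:descent} apply to it.

\begin{prop}[The stable case]\label{prop:stable}
If $\D$ is stable, then $\iota$ is fully faithful and its image is closed under the action of $\SEQ$. The functor $\ev$ identifies this image with $\Seq(\C,\D)$, and $\ev\iota\simeq\partial$.
\end{prop}
\begin{proof}
\emph{Step 1: points as families of algebras.} The functor $K\mapsto h_K$ is normed for the cartesian structure on $(\D^\omega)^{\mathrm{op}}$, because the Yoneda embedding preserves products and $\Sigma^\infty_+$ is normed. By (N1), it identifies $\OO(\D)$ with the corresponding Day convolution. As $\D$ is stable, this cartesian structure is also cocartesian. By (N4), a point $x$ is therefore the same as a finitary functor $y\colon\D^\vee\to\CAlg(\R_\C)$ preserving finite indexed coproducts. On underlying objects,
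\[y(\ell)=x(\Sigma^\infty_+\Omega^\infty\ell).\]

Let $\mathcal Z$ be the full subcategory of points for which $y(\ell)_0\simeq\mathbb S$ via the unit, and for which the underlying functor $\D^\vee\to\R_\C$ preserves geometric realisations. These conditions are preserved by the action of $\SEQ$. They hold for $\iota(M)$ by Lemma \ref{lem:conn}(3), since then $y(\ell)=\partial(\Sigma^\infty_+\Omega^\infty)_*\ell_*M$. We write $\bar y=y_{>0}$.

Regard $A\in\Seq(\C,\D)$ as a colimit preserving functor $\D^\vee\to\Seq(\C,\Sp)$. Then $e(A)=\Sym\circ A$ lies in $\mathcal Z$. Let $R$ be the right adjoint to the inclusion of colimit preserving functors into finitary functors $\D^\vee\to\Seq(\C,\Sp)$. It is exact and is computed in each arity separately. The functor $e$ has right adjoint $y\mapsto R\bar y$.

\emph{Step 2: $e$ is fully faithful and $\ev e\simeq\id$.} By (N3) and \eqref{eq:day}, we have $\Sym\circ A\simeq\mathbb S\oplus A\oplus Y$, where
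\[Y(\ell)_I=\bigoplus_{|\lambda|\geq2}\boxtimes_{b\in\lambda}A(\ell)_b.\]
On the summand of a partition $\lambda$, the assembly map $\Sigma^\rho Y(\ell)\to Y(\Sigma^\rho\ell)$ is given by smashing with the diagonal $S^\rho\to S^{\rho\lambda}$. By Observation \ref{obs:null}, it is null at each $\ell$ and each $(I,X)$. Hence, as functors on compact objects,
\begin{equation}\label{eq:vanish}
\lim_k\Sigma^{k\rho}Y\Sigma^{-k\rho}\simeq0\simeq\colim_k\Sigma^{-k\rho}Y\Sigma^{k\rho}.
\end{equation}
Conjugation by $\Sigma^\rho$ is an autoequivalence of the category of reduced functors, and the assembly map of a colimit preserving functor $A'$ is invertible. So $\Map(A',Y)\simeq\Map(A',\lim_k\Sigma^{k\rho}Y\Sigma^{-k\rho})\simeq*$. Thus $RY=0$, and the unit of the adjunction is an equivalence.

The canonical presentation $\ell\simeq\colim_k\Sigma^{-k\rho}\Sigma^\infty\Omega^\infty\Sigma^{k\rho}\ell$ shows that $\ev(x)\simeq\colim_k\Sigma^{-k\rho}\bar y\Sigma^{k\rho}$ on $\D^\vee$. So $\ev e\simeq\id$ by the second half of \eqref{eq:vanish}.

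\emph{Step 3: the right adjoint of $e$ is conservative.} Let $f\colon y\to y'$ be a map in $\mathcal Z$ with $R\bar f$ invertible. Suppose inductively that $f$ is an equivalence in arities $<n$, and put $Q(\ell)=\cofib(y(\ell)\to y'(\ell))_n$. The functor $Q$ preserves sifted colimits. By \eqref{eq:day}, the arity $n$ part of $y(\bigoplus_j\ell_j)\simeq\bigotimes_jy(\ell_j)$ is the sum of $\bigoplus_jy(\ell_j)_n$ and of terms involving only arities $<n$. The map $f$ is an equivalence on the latter terms, so $Q$ also preserves finite indexed sums. Thus $Q$ preserves all colimits, and $Q\simeq RQ\simeq\cofib(R\bar f)_n=0$.

\emph{Step 4: conclusion.} By Steps 2 and 3, $e$ is an equivalence $\Seq(\C,\D)\simeq\mathcal Z$ with inverse $\ev$. Finally, $\iota(M)(\ell)=\partial\ell_*M\simeq\ell\,\partial M$, so $\ev\iota\simeq\partial$. This is an equivalence by Proposition \ref{prop:monadic}(3), so $\iota$ is an equivalence onto $\mathcal Z$.
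\end{proof}

\begin{thm}\label{thm:embedding}
For every $\D$, the functor $\iota\colon\Jet(\C,\D)\to\Pt(\C,\D)$ is fully faithful, and its image is closed under the action of $\SEQ$.
\end{thm}
\begin{proof}
By 2-functoriality we have adjunctions $\Sigma^\infty_*\dashv\Omega^\infty_*$ on jets and on points. They commute with $\iota$, and the second commutes with the action. By (N2), a cone of points is a limit cone if it becomes one at every object of $\OO(\D)$. So Proposition \ref{prop:descent}, applied over all subgroups, shows that $\iota$ preserves totalisations of $\Ch$-split cosimplicial jets.

By adjunction and Proposition \ref{prop:stable}, the map $\Map(M,N)\to\Map(\iota M,\iota N)$ is an equivalence when $N=\Triv A$. The canonical resolution of $N$ extends this to all $N$.

Now let $x=\iota(M)\cdot B$. Its canonical resolution $x\to x^\bullet=(\Omega^\infty_*\Sigma^\infty_*)^{\bullet+1}x$ is obtained from that of $M$ by applying $\iota(-)\cdot B$. By \eqref{eq:circ}, $\phi_B(A)_n$ is an exact functor of $A_{\leq n}$. Hence $x\to x^\bullet$ is a limit diagram by Proposition \ref{prop:descent}.

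The point $\Sigma^\infty_*x$ lies in the image of $\iota$ by Proposition \ref{prop:stable}, and so do all the terms of $x^\bullet$. By full faithfulness, $x^\bullet\simeq\iota N^\bullet$ for a cosimplicial jet $N^\bullet$. The splitting of $\Sigma^\infty_*x\to\Sigma^\infty_*x^\bullet$ shows that $N^\bullet$ is $\Ch$-split. Therefore $x\simeq\mathrm{Tot}\,\iota N^\bullet\simeq\iota(\mathrm{Tot}\,N^\bullet)$.
\end{proof}

\subsection{Operads and bimodules}\label{sub:chain}

Let $\mathbf{Psh}$ be the 2-category of 2-functors from $\SEQ^{\mathrm{op}}$ to large categories. By Theorem \ref{thm:embedding}, $\D\mapsto\Jet(-,\D)$ is a 2-functor with values in $\mathbf{Psh}$. By Proposition \ref{prop:stable}, $\Jet(-,\Sp\,\D)$ is the representable presheaf $\Seq(-,\D)$. In particular, $\Ch\dashv\Triv$ is an adjunction in $\mathbf{Psh}$. We use the 2-categorical Yoneda lemma \cite{Hin} freely.

\begin{lem}\label{lem:linear}
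The map $\Seq(-,\D)\to\Jet(-,\D)$, $A\mapsto u\cdot A$, has a right adjoint in $\mathbf{Psh}$. At each $\C$, this adjunction is $\Free\dashv\partial$.
\end{lem}
\begin{proof}
Since $\Sigma^\infty$ preserves wedges, $\Ch u\simeq\one$. So $\Ch(u\cdot-)$ is the identity in $\mathbf{Psh}$. As $\Ch$ is conservative and preserves colimits, $u\cdot-$ preserves colimits.

Suppose that $A$ is concentrated in arity $n$. By Lemma \ref{lem:hur}, the Hurewicz map $\partial(u\cdot A)_n\to A$ is an equivalence. Its inverse is adjoint to a natural map $\Free A\to u\cdot A$. This becomes an equivalence under $\Ch$, and so is one. Summing over $n$ identifies $u\cdot-$ with $\Free$ at each $\C$.

By \cite[\S4]{Hau}, it remains to show that the Beck--Chevalley maps $\partial M\circ B\to\partial(M\cdot B)$ are equivalences. The corresponding maps for $\Ch$ and for the composite $\Ch(u\cdot-)\simeq\id$ are equivalences. This settles the case $M=\Triv A$. It therefore suffices to see that both sides send the canonical resolution of $M$ to a limit diagram. For the left side, this is Proposition \ref{prop:descent} with $F=\id$. For the right side, $-\cdot B$ carries this resolution to the canonical resolution of $M\cdot B$, and $\partial$ preserves limits.
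\end{proof}

We can now prove the precise form of Theorem \ref{A}.

\begin{thm}[Chain rule]\label{thm:chain}
Let $F'\colon\B\to\C$ and $F\colon\C\to\D$ be reduced and finitary.
\begin{enumerate}
\item[(1)] The sequence $\partial\id_\C$ is an algebra in $(\Seq(\C,\C),\circ)$, equivalent to $\one$ if $\C$ is stable. The sequence $\partial F$ is naturally a $(\partial\id_\D,\partial\id_\C)$-bimodule.
\item[(2)] The 2-functor $\Jet(\B,-)$ sends $\C$ to the category of left $\partial\id_\C$-modules in $\Seq(\B,\C)$, and sends $F$ to $\partial F\circ_{\partial\id_\C}-$.
\item[(3)] There is a natural equivalence of bimodules $\partial F\circ_{\partial\id_\C}\partial F'\simeq\partial(FF')$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:linear}, the composite $\partial F_*\Free\colon\Seq(-,\C)\to\Seq(-,\D)$ is a map of representable presheaves. By the Yoneda lemma, it is composition with $\partial F_*u=\partial F$. In particular the monad $\TT=\partial\Free$ in $\mathbf{Psh}$ makes $\partial\id$ an algebra. The monad acts on $\partial$ from the left and on $\Free$ from the right, which makes $\partial F$ a bimodule. Together with Proposition \ref{prop:monadic}(3), this proves (1).

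The description of $\Jet(\B,\C)$ in (2) is now Proposition \ref{prop:monadic}(2). The bar resolution $\Free\TT^\bullet\partial\to\id$ is an augmented simplicial endomorphism of $\Jet(-,\C)$, and is a colimit diagram at each jet. Since $\partial F_*$ preserves geometric realisations, we obtain a natural equivalence of left $\partial\id_\D$-modules
\[\partial F\circ_{\partial\id_\C}\partial M=|\partial F_*\Free\TT^\bullet\partial M|\xrightarrow{\ \simeq\ }\partial F_*M.\]
This proves (2). For (3), precompose the same diagram with $F'_*\Free$. This gives an augmented simplicial bimodule, which at $\one$ is the colimit diagram above for $M=F'_*u$.
\end{proof}

\begin{example}[Power series]\label{ex:series}
Take $\C=\D=\Sp$. The ring map $\R_\Sp\to\OO(\Sp)$ sends $A$ to the power series $X\mapsto\colim_IA_I\otimes X^{\otimes I}$. Since $\ev\iota(u)\simeq\one$, the derivatives of this functor are its coefficients $A_I$. Moreover, $\iota(u)\simeq e(\one)$ in the notation of Proposition \ref{prop:stable}. So $\partial(\Sigma^\infty_+\Omega^\infty)\simeq\Sym\one$, and every term of this sequence is the sphere spectrum.
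\end{example}

\section{The genuine Lie operad}\label{sec:lie}

We end by computing $\Lie=\partial\id_{\Spc_*}$, identifying multilinear functors with spectra as in Example \ref{ex:coeff}. For a nonempty finite $H$-set $I$, let $\Pi_I$ be the $H$-poset of partitions of $I$, with a map from each partition to its refinements. It has an initial object $\hat0=\{I\}$ and a final object $\hat1$, and
\[\mathrm{Par}_I=|\Pi_I|\big/\big(|\Pi_I\setminus\hat0|\cup|\Pi_I\setminus\hat1|\big).\]
For a diagram $Z$ on $\Pi_I$, write $\tfib Z=\fib(Z(\hat0)\to\lim_{\Pi_I\setminus\hat0}Z)$.

\begin{thm}\label{thm:lie}
The genuine $H$-spectrum $\Lie_I$ is the dual of $\mathrm{Par}_I$, and $(\one\circ_\Lie\one)_I\simeq\mathbb S$.
\end{thm}
\begin{proof}
We have $\partial\Sigma^\infty\simeq\one\simeq\partial\Omega^\infty$. So $\one\circ_\Lie\one\simeq\partial(\Sigma^\infty\Omega^\infty)$ by the chain rule, and the second claim is Example \ref{ex:series}.

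For a functor $N$ on $\Spc_*^I$, let $d(N)$ be the spectrum corresponding to $\cro PN$. For reduced $N\colon\Spc_*^I\to\Spc_*$ and $\lambda\in\Pi_I$, let $N^\lambda$ be the limit of the $N|_J$ over the subsets $J$ contained in a block of $\lambda$. This defines a diagram on $\Pi_I$ with $N^\lambda\simeq\prod_{b\in\lambda}N|_b$. As $d(N^\lambda)=0$ for $\lambda\neq\hat0$, the Hurewicz map gives a natural map
\begin{equation}\label{eq:cobar}
d(N)\simeq\tfib_\lambda d(N^\lambda)\longrightarrow\tfib_\lambda d(\Sigma^\infty N^\lambda).
\end{equation}
We claim that it is an equivalence when $N=M_I$ for a jet $M$.

In that case, $\Sigma^\infty_+N^\lambda\simeq\boxtimes_b\Sigma^\infty_+M_b$. By Lemma \ref{lem:post}, Proposition \ref{prop:monadic}(3) and Lemma \ref{lem:ext}(1), there is thus a natural equivalence $d(\Sigma^\infty N^\lambda)\simeq\bigotimes_{b\in\lambda}(\Ch M)_b$. So both sides of \eqref{eq:cobar} send the canonical resolution of $M$ to a limit diagram, and we may assume that $M=\Triv A$. Then
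\[N\simeq\prod_{\varnothing\neq J\subseteq I}Y_J,\qquad Y_J(X)=\Omega^\infty\Big(A_J\otimes\bigwedge_{j\in J}X_j\Big).\]
Here $Y_J^\lambda$ is $Y_J$ if $J$ lies in a block of $\lambda$, and is trivial otherwise. The stable splitting of products gives, naturally in $\lambda$,
\[\Sigma^\infty N^\lambda\simeq\bigoplus_\mu\bigotimes_{J\in\mu}\Sigma^\infty Y_J^\lambda,\]
where $\mu$ runs through the nonempty sets of nonempty subsets of $I$.

The functor $d$ annihilates the summand $\mu$ if $\mu$ does not cover $I$. By Lemmas \ref{lem:post}, \ref{lem:deloop} and \ref{lem:ext}(3), it also does so if two members of $\mu$ overlap. For a partition $\mu$, the summand is constant on the $\lambda$ refined by $\mu$ and zero elsewhere. It is therefore right Kan extended from $\mu\in\Pi_I$, and has trivial total fibre unless $\mu=\hat0$. Thus the projection $N\to Y_I$ induces an equivalence on both sides of \eqref{eq:cobar}. For $Y_I$, the map \eqref{eq:cobar} is the equivalence of Lemma \ref{lem:deloop}. This proves the claim.

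Now take $M=u$, so that $\Ch M=\one$. Then $\Lie_I$ is the total fibre of the diagram with value $\mathbb S$ at $\hat1$ and zero elsewhere. The limit of such a diagram over a poset $Q$ with final object $\hat1$ is the dual of $|Q|/|Q\setminus\hat1|$. Applying this to $\Pi_I$ and $\Pi_I\setminus\hat0$ identifies the total fibre with the dual of $\mathrm{Par}_I$.
\end{proof}

\begin{example}
The invariant partitions of an orbit $H/H'$ correspond to the subgroups between $H'$ and $H$. Hence the geometric fixed points $\Phi^H\Lie_{H/H'}$ are dual to the complex built in the same way from the interval $[H',H]$ of the subgroup lattice. By Hall's formula, their Euler characteristic is the value at $(H',H)$ of the M\"obius function of that lattice. If $H'$ is maximal in $H$, then $\Phi^H\Lie_{H/H'}\simeq\mathbb S^{-1}$, whatever the index. On geometric fixed points, each maximal subgroup thus contributes an operation of the same degree as the Lie bracket.
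\end{example}

\end{document}
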